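# RANDOM WALK IN A HARMONIC CRYSTAL AND OTHER GAUSSIAN ENVIRONMENTS

Claude

*Autonomous unpublished manuscript*

We consider a random walk on $\mathbb Z^d$ whose transition probabilities are smooth, uniformly positive, local functions of a space–time stationary Gaussian field. If the covariance of the field is $O(|t|^{-\alpha})$ for some $\alpha>1$, uniformly in space, the walk satisfies a law of large numbers and a nondegenerate invariance principle. Any polynomial decay in space makes the invariance principle quenched. The condition $\alpha>1$ is sharp, and no mixing, Markov property or weak coupling is assumed. The result applies to a walk driven by the Hamiltonian evolution of a harmonic crystal in thermal equilibrium, in every dimension $d\ge3$.

**1. Introduction.** A particle carried by a fluctuating medium is expected to diffuse when correlations are integrable in time. This idea goes back to Taylor [19], but his formula involves the correlations seen by the particle, which are not known in advance. For a Gaussian medium one would like a theorem whose hypothesis concerns only the covariance of the medium itself. We prove such a theorem for lattice walks.

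The available results ask for more. They cover independent environments [16], Markovian environments with good relaxation properties [1, 7, 17], and environments generated by expanding maps [8], in several cases at weak coupling. Others assume uniform mixing in cones or along paths [2, 3]. Polynomial decoupling of arbitrary events in distant boxes suffices for the law of large numbers of nearest-neighbor walks on $\mathbb Z$ [4]. For incompressible flows, where the invariant measure seen from the particle is known, limit theorems were proved under finite dependence in time [14] or Markovian evolution [10, 13].

A medium that carries waves fits none of these schemes. In a harmonic crystal, the configuration at one instant determines the whole history, and local correlations decay only by dispersion, like $t^{-7/6}$ in three dimensions. To our knowledge, even the law of large numbers was open for a walk in this environment.

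Our proof represents the walk as an observer who measures the field with Gaussian errors. Given the measurements, the field is still Gaussian. Its conditional mean at each fixed point is a martingale, and only polynomially many points are accessible to the walk. Hence the influence of the past after $t$ steps is about $t^{1/2-\alpha}$, which is square summable precisely when $\alpha>1$.

Several ingredients have precedents. Union bounds for adaptively sampled Gaussian fields are familiar in sequential optimization [18]. Block couplings under square summability were used for $g$-measures in [12]. The dyadic treatment of variances is due to Ibragimov [11]. The passage from annealed to quenched results through two walks is due to Bolthausen and Sznitman [5], and we count their close encounters by means of long excursions as in Dolgopyat, Keller and Liverani [7], Section 3.3.

Section 2 states the results and reduces Theorem 1 to two propositions. These concern one walk and two walks, and are proved in Sections 3 and 4. Section 5 verifies the assumptions for the concrete models. The Appendix proves the representation by noisy measurements.

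CONVENTION. The positive constants $C,c,\delta$ depend only on the model and may change from line to line, also when they occur as exponents. Further dependence is shown by subscripts. We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, $\|\mu-\mu'\|$ for the total mass of $|\mu-\mu'|$, and $H(\mu|\mu')$ for relative entropy.

## 2. Model and results.

2.1. *The walk and the main theorem.* Let $\phi(p)\in\mathbb R^\nu$, $p=(t,x)\in\mathbb Z\times\mathbb Z^d$, be a centered Gaussian field with translation invariant law. Put $\Gamma(p,p')=\mathbb E\,\phi(p)\phi(p')^{\mathsf T}$. Fix a finite set $\Lambda\subset\mathbb Z^d$, let $\ell=\max_{z\in\Lambda}|z|$, and let $\pi_z:\mathbb R^\nu\to[0,1]$, $z\in\Lambda$, have sum $1$. Given $\phi$, the walk starts at $X_0=0$ and is the Markov chain with

$$P_\phi(X_{t+1}=x+z\mid X_t=x)=\pi_z(\phi(t,x)).$$

Dependence on finitely many neighboring sites is included by enlarging $\nu$. We denote by $\mathbb P$ the joint law of the field and the walk.

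ASSUMPTION (A0) (*Ellipticity and smoothness*). The set $\Lambda$ lies in no affine hyperplane. Each $\pi_z$ has bounded derivatives of all orders, and $\pi_z\ge\gamma>0$.

ASSUMPTION (A1) (*Decay in time*). For some $\alpha>1$, $|\Gamma((t,x),0)|\le C(1+|t|)^{-\alpha}$ for all $t,x$.

ASSUMPTION (A2) (*Decay in space*). For some $\beta>0$, $|\Gamma((t,x),0)|\le C(1+|x|)^{-\beta}$ for all $t,x$.

THEOREM 1. *Let $d\ge1$ and assume* (A0) *and* (A1). *There are $v\in\mathbb R^d$ and a positive definite matrix $\Sigma$ with the following properties.*

(i) *$X_n/n\to v$ almost surely.*

(ii) *Let $S_n\in C([0,1],\mathbb R^d)$ interpolate linearly the values $S_n(t/n)=(X_t-tv)/\sqrt n$. Under $\mathbb P$, $S_n$ converges in law to Brownian motion with covariance $\Sigma$.*

(iii) *If* (A2) *also holds, the same convergence holds under $P_\phi$ for almost every $\phi$.*

REMARK 2.1. Take $d=1$, $\pi_{\pm1}(u)=\frac12\pm\frac14\tanh u$, and a scalar field that is constant in space and has covariance $(1+|t|)^{-\alpha}$. For $\alpha=1$, the first term of the Hermite expansion dominates and $X_n$ has Gaussian fluctuations of order $\sqrt{n\log n}$, so (ii) fails. For $\alpha=2$, the quenched mean fluctuates on the scale $\sqrt n$, so (A2) cannot be omitted in (iii).

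We do not treat covariances that are merely summable, or nonsmooth $\pi_z$. Any measurable, uniformly positive rule does become smooth if it is applied to the field plus an arbitrarily small independent Gaussian error.

2.2. *The environment as known to the particle.* We may assume $\alpha<3/2$ and $\beta\le1$. Throughout, we put

$$\varepsilon=(\alpha-1)/4 .$$

LEMMA 2.2. *There are a discrete random variable $\lambda\ge1$ with all moments finite, and measurable probability vectors $(\tilde\pi_z(\lambda,y))_{z\in\Lambda}$ with $\tilde\pi_z\ge\gamma/2$, such that*

$$\pi_z(u)=\mathbb E\,\tilde\pi_z(\lambda,u+\lambda^{-1/2}G)\qquad(u\in\mathbb R^\nu),$$

*where $G$ is a standard Gaussian vector independent of $\lambda$.*

We therefore realize the walk as follows. At time $t$ it draws a fresh copy $(\lambda_t,G_t)$ and obtains the *reading* $Y_t=\phi(t,X_t)+\lambda_t^{-1/2}G_t$, of *precision* $\lambda_t$. It then chooses its step $z_t$ with law $\tilde\pi(\lambda_t,Y_t)$. The triple $(\lambda_t,Y_t,z_t)$ is its *record*.

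We run two such walks $X,X'$, independently given $\phi$. The *history* at time $s$ consists of their records before time $s$. We write $\mathbb P_s,\mathbb E_s$ for conditioning on it.

Two modified dynamics will also be used. From some time on, we may remove the second walk, or we may prescribe the steps while the readings continue. The rest of this subsection and Lemma 3.1 apply to both modifications.

Index the readings made before time $s$ by $i$. Let $p_i$, $\lambda_i$, $Y_i$ be their locations, precisions and values. Let $a_i\ge1$ be their *ages*, so that reading $i$ was made at time $s-a_i$. Set

$$B=\big(\sqrt{\lambda_i\lambda_j}\,\Gamma(p_i,p_j)\big)_{i,j},\qquad A=(\mathrm{Id}+B)^{-1},\qquad u(p)=\big(\sqrt{\lambda_i}\,\Gamma(p_i,p)\big)_i. \tag{2.1}$$

Note that $0\le A\le\mathrm{Id}$. The likelihood of the history depends on $\phi$ only through $\prod_i\exp(-\lambda_i|Y_i-\phi(p_i)|^2/2)$. Thus, although the locations are chosen adaptively, $\phi$ is Gaussian under $\mathbb P_s$. Its mean is $m_s$ and its covariance is $\Gamma-K_s$, where

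$$m_s(p)=u(p)^{\mathsf T}A\,(\sqrt{\lambda_i}Y_i)_i,\qquad K_s(p,p')=u(p)^{\mathsf T}Au(p'). \tag{2.2}$$

For $r\ge0$, let $\mathcal C_s(r)$ consist of the points $(s+r,x)$ with $x$ within distance $\ell r$ of the time-$s$ position of one of the walks present. The *size* $M_s$ of the history is the smallest $M\ge1$ such that

$$\lambda_i\le Ma_i^{\varepsilon}\ \text{ for all } i,\qquad |m_s(p)|\le M(1+r)^{-1/2-\varepsilon}\ \text{ for all } r\ge0,\ p\in\mathcal C_s(r). \tag{2.3}$$

In particular, $M_0=1$. There are at most two readings of each age, and $2\alpha=2+8\varepsilon$. Hence, for every point $p$ with time coordinate $s+r$,

$$\operatorname{tr}K_s(p,p)\le|u(p)|^2\le C\sum_i\lambda_i(r+a_i)^{-2\alpha}\le CM_s(1+r)^{-1-7\varepsilon}. \tag{2.4}$$

2.3. *Reduction to two estimates.* Write $\xi_{s,n}=X_{s+n}-X_s-nv$, and define $\xi'_{s,n}$ in the same way from $X'$.

PROPOSITION 2.3. *Assume* (A0) *and* (A1). *There are $v$ and $\Sigma>0$ such that, for all $s\ge0$, $n\ge1$ and $q\ge1$,*

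$$\mathbb E_sM_{s+n}^q\le C_qM_s^q, \tag{2.5}$$

$$\mathbb E_s\max_{t\le n}|\xi_{s,t}|^4\le CM_s^Cn^2, \tag{2.6}$$

$$|\mathbb E_s\xi_{s,n}|\le CM_s^Cn^{1/2-\delta},\qquad |\mathbb E_s\xi_{s,n}\xi_{s,n}^{\mathsf T}-n\Sigma|\le CM_s^Cn^{1-\delta}. \tag{2.7}$$

By symmetry the same holds for $\xi'$. By (2.5), all moments of $M_s$ are bounded uniformly in $s$. Let $\mathcal N_{s,n}(R)$ count the times $t\in[s,s+n)$ at which $|X_t-X_t'|<R$.

PROPOSITION 2.4. *Assume* (A0)–(A2). *For $1\le R\le n$,*

$$|\mathbb E_s\xi_{s,n}\xi_{s,n}'^{\mathsf T}|\le CM_s^C\,n\Big[R^{-\delta}+\big(\mathbb E_s\mathcal N_{s,n}(R)/n\big)^{1/2}\Big]. \tag{2.8}$$

*Moreover, for every $q\geq 1$ and $n\ge2$,*

$$\mathbb E\,\mathcal N_{0,n}(n^{1/20})\le C_q\,n(\log n)^{-q}. \tag{2.9}$$

PROOF OF THEOREM 1. Part (i) follows from (2.6) and the Borel–Cantelli lemma.

We next prove (iii). Let $F$ be a $1$-Lipschitz function on $C([0,1],\mathbb R^d)$ with $|F|\le1$. Denote by $\langle F\rangle$ its mean under Brownian motion with covariance $\Sigma$. Let $n$ be large, and put $J=\lceil\log^8n\rceil$ and $N=J^{13}$.

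Replace $S_n$ by the polygon with vertices $(j/J,\xi_{0,\lfloor jn/J\rfloor}/\sqrt n)$, $0\le j\le J$. By (2.6), the mean error in the supremum norm is at most $CJ^{-1/4}$. The same is true for Brownian motion. Now $F$ is a function of $dJ$ real variables. Mollify it at scale $1/J$ in each of them. The resulting function $\tilde F$ differs from it by at most $C/J$, and its partial derivatives of order at most three are bounded by $CJ^3$.

Let $\Phi=(\tilde F-\langle\tilde F\rangle)\otimes(\tilde F-\langle\tilde F\rangle)$, evaluated on the two walks. Then $\mathbb E\Phi=\mathbb E(E_\phi\tilde F-\langle\tilde F\rangle)^2$. Cut $[0,n]$ at the times $\lfloor in/N\rfloor$, and regard $\Phi$ as a function of the $N$ centered increments of $(X,X')$ divided by $\sqrt n$. Its derivatives of order at most three in any one increment are bounded by $CJ^6$.

Replace these increments, from the last to the first, by independent centered Gaussian vectors with covariance $(\Sigma\oplus\Sigma)/N$. After all replacements, $\Phi$ has mean zero. Taylor's formula, (2.5)–(2.8) with $R=n^{1/20}$, and the Cauchy–Schwarz inequality give

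$$\mathbb E\Phi\le CJ^6\Big[N^{1/2}(n/N)^{-\delta}+\big(\mathbb E\,\mathcal N_{0,n}(n^{1/20})/n\big)^{1/2}+N^{-1/2}\Big].$$

By (2.9), this is at most $CJ^{-1/2}$. Therefore

$$\mathbb E\,|E_\phi F(S_n)-\langle F\rangle|\le C(\log n)^{-2}.$$

This is summable along $n=2^k$. Using a countable convergence determining family of functions $F$, we obtain (iii) along that sequence.

For $2^{k-1}<n\le2^k$, we have $S_n=r^{-1/2}S_{2^k}(r\,\cdot)$ with $r=n2^{-k}$. The map $(r,S)\mapsto r^{-1/2}S(r\,\cdot)$ is continuous on $[1/2,1]\times C([0,1],\mathbb R^d)$ and preserves the Brownian law for each $r$. So the full sequence converges.

For (ii), make the same replacements with one walk and $\Phi=\tilde F-\langle\tilde F\rangle$. Only Proposition 2.3 is needed. □

2.4. *Concrete models.* The pinned *harmonic crystal* evolves by

$$\ddot w_x=(\Delta w)_x-w_x,\qquad x\in\mathbb Z^d,$$

where $\Delta$ is the lattice Laplacian. In thermal equilibrium, $w$ and $\dot w$ are independent centered Gaussian fields with covariances $(1-\Delta)^{-1}$ and $\mathrm{Id}$, multiplied by the temperature. This law is preserved by the flow [15]. Given $\tau>0$ and a finite set $D\subset\mathbb Z^d$, put

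$$\phi(t,x)=\big(w_{x+y}(\tau t),\dot w_{x+y}(\tau t)\big)_{y\in D}.$$

The *Edwards–Wilkinson interface* evolves by $dw_x=(\Delta w)_x\,dt+\sqrt2\,db_x$, with independent Brownian motions $b_x$. We start it from the Gaussian free field, and let $\phi(t,x)$ collect the discrete gradients of $w(\tau t)$ at the sites of $x+D$.

THEOREM 2. *For $d\ge3$, both environments satisfy* (A1) *and* (A2). *Hence every walk satisfying* (A0) *in either of them obeys the law of large numbers and the quenched invariance principle.*

## 3. Proofs: one walk.

This section proves Proposition 2.3.

3.1. *The size of the history.* Besides $M_s$, we use the weaker quantity

$$W_s=\sum_{r\ge0}\ \max_{p\in\mathcal C_s(r)}\big(|m_s(p)|^2+(1+r)^\varepsilon\operatorname{tr}K_s(p,p)\big).$$

By (2.3) and (2.4), $W_s\le CM_s^2$.

LEMMA 3.1. *Estimate* (2.5) *holds, and $\mathbb E_sW_{s+n}\le C(1+M_s^2n^{-2\varepsilon})$.*

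PROOF. Put $t=s+n$ and count ages from time $t$. Let $V_0$ be the maximum of $1$ and the numbers $\lambda_ia_i^{-\varepsilon}$ over readings made in $[s,t)$. For $q>1/\varepsilon$,

$$\mathbb E_sV_0^q\le1+2\,\mathbb E\lambda^q\sum_{a\ge1}a^{-q\varepsilon}\le C_q.$$

The first condition in (2.3) holds at time $t$ with $M=\max(M_s,V_0)$.

Set $V=V_0+M_sn^{-2\varepsilon}$ and $t_j=\max(s,t+1-2^j)$, so that

$$m_t-m_s=\sum_{j\ge0:\,2^j\le n}(m_{t_j}-m_{t_{j+1}}).$$

If $p$ has time coordinate $t+r$ and $2^j\le n$, the computation in (2.4) gives

$$\operatorname{tr}K_{t_j}(p,p)\le CV_0(r+2^j)^{-1-7\varepsilon}+CM_s(r+n)^{-1-7\varepsilon}\le CV(r+2^j)^{-1-5\varepsilon}. \tag{3.1}$$

Condition on all future precisions. This fixes $V$ and does not affect (2.2). For fixed $p$, the sequence $k\mapsto m_k(p)$ is then a martingale. Its increments are conditionally Gaussian, with predictable covariances $K_{k+1}(p,p)-K_k(p,p)$. By the exponential martingale, each coordinate of $m_{t_j}(p)-m_{t_{j+1}}(p)$ is sub-Gaussian given the history at time $t_{j+1}$, with variance parameter bounded by the right side of (3.1).

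The random set $\mathcal C_t(r)$ is contained in $\mathcal C_{t_{j+1}}(r+t-t_{j+1})$. This larger set is known at time $t_{j+1}$ and has at most $C(r+2^j)^d$ points. A union bound therefore costs only a factor $\sqrt{\log(1+r+2^j)}$. Summing over $j$ and integrating out the precisions, we get

$$\Big(\mathbb E_s\max_{\mathcal C_t(r)}|m_t-m_s|^q\Big)^{1/q}\le C_q(1+M_sn^{-2\varepsilon})^{1/2}(1+r)^{-1/2-2\varepsilon}. \tag{3.2}$$

We also have $|m_s|\le M_s(1+n+r)^{-1/2-\varepsilon}$ on $\mathcal C_t(r)$.

To obtain (2.5), multiply (3.2) by $(1+r)^{1/2+\varepsilon}$, raise it to a power $q>1/\varepsilon$, and sum over $r$. Smaller $q$ follow by Jensen's inequality. To bound $\mathbb E_sW_t$, use the bound on $m_s$, (3.2) with $q=2$, and (3.1) with $j=0$. □

3.2. *Entropy estimates.* For a history $h$, write $M(h),W(h)$ for the quantities above. Let $Q_h$ be the conditional law of the sequence of future records of the first walk. We write $Q$ when $h$ is empty.

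A *block* is a string $b$ of $k$ consecutive records of one walk. It is itself a history, so $Q_b$ is defined. Let $hb$ be the history obtained from $h$ by removing the second walk and appending $b$. Then $Q_{hb}$ is the law under $Q_h$ of the remaining records, given that the first block is $b$.

LEMMA 3.2. (a) *For each $w$ there is $c_w>0$ such that $Q_h\wedge Q_{h'}$ has mass at least $c_w$ whenever $W(h),W(h')\le w$.*

(b) *For blocks of length $k$,*

$$\int\|Q_{hb}-Q_b\|\,Q_h(db)\le CM(h)^3k^{-\varepsilon}.$$

PROOF. Translate the present space–time position of the first walk to the origin. Write $m,K,M$ for the quantities attached to $h$.

Let $\psi$ be a centered Gaussian field with covariance $\Gamma-K$. For a deterministic function $f$, let $P_f$ be the law of the records of a walk in the environment $\psi+f$, averaged over $\psi$. If $m'$ is an independent centered Gaussian field with covariance $K$, then

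$$Q_h=P_m,\qquad Q=\mathbb E\,P_{m'}. \tag{3.3}$$

We first compare $P_f$ and $P_{f'}$. Let $B_t,A_t$ be the matrices (2.1) for the first $t$ new readings, with $\Gamma-K$ in place of $\Gamma$. Put

$$y=\big(\sqrt{\lambda_r}\,(f-f')(r,X_r)\big)_{r<t},\qquad I_t=y^{\mathsf T}A_ty\le|y|^2.$$

For fixed locations and precisions, $I_t/2$ is the relative entropy between the two Gaussian laws of these $t$ readings. The two conditional laws of the next reading have equal covariances, and their means differ by an amount that does not depend on the observed values. Their relative entropy is therefore $(I_{t+1}-I_t)/2$.

By the likelihood argument preceding (2.2), these are also the conditional laws for adaptively chosen locations. Precisions and steps are drawn by the same rules under $P_f$ and $P_{f'}$. The chain rule thus gives, for a first block $b$ of length $k\ge0$,

$$H\big(P_f(\cdot\mid b)\,\big|\,P_{f'}(\cdot\mid b)\big)=\tfrac12E_{P_f}(I_\infty-I_k\mid b). \tag{3.4}$$

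Take $k=0$. Convexity of relative entropy, (3.3) and the usual bound on Gaussian maxima yield

$$H(Q|Q_h)+H(Q_h|Q)\le C\sum_{r\ge0}\mathbb E\max_{|x|\le\ell r}|(m-m')(r,x)|^2\le CW(h). \tag{3.5}$$

Now $\int\log^+(dQ/dQ_h)\,dQ\le H(Q|Q_h)+1$. So, if $W(h),W(h')\le w$, both $dQ/dQ_h$ and $dQ/dQ_{h'}$ are at most $e^{4(Cw+1)}$ on a set of $Q$-measure at least $1/2$. This proves (a).

For (b), we bound the tail in (3.4). Let $t>k\ge1$. The number $I_t$ is the maximum over $\zeta$ of $2y^{\mathsf T}\zeta-\zeta^{\mathsf T}(\mathrm{Id}+B_t)\zeta$. The number $I_k$ is the maximum over those $\zeta$ supported on the first $k$ readings. Completing the square shows that, for any such $\zeta$,

$$I_t-I_k\le|y-(\mathrm{Id}+B_t)\zeta|^2.$$

Let $\chi$ be multiplication by $\chi_r=\min(1,(2-2r/k)_+)$, and choose $\zeta=\chi A_ty$. Then

$$I_t-I_k\le2|(1-\chi)y|^2+2|[B_t,\chi]|^2|y|^2. \tag{3.6}$$

Since $K$ is positive semidefinite, (A1) and (2.4) bound the $(r,r')$ entry of $B_t$ by

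$$C\sqrt{\lambda_r\lambda_{r'}}\Big[(1+|r-r'|)^{-\alpha}+M(1+r)^{-1/2-\varepsilon}(1+r')^{-1/2-\varepsilon}\Big].$$

The difference $\chi_r-\chi_{r'}$ vanishes unless $\max(r,r')>k/2$, and

$$\sum_{r,r'\ge0}(\chi_r-\chi_{r'})^2(1+|r-r'|)^{-2\alpha}\le Ck^{2-2\alpha}.$$

Define $\|f\|_*=\sup\{(1+r)^{1/2+\varepsilon}|f(r,x)|:r\ge0,\ |x|\le\ell r\}$. Inserting the preceding bounds in (3.6), we obtain, for every path,

$$I_\infty-I_k\le\|f-f'\|_*^2\,\Xi,\qquad \mathbb E\,\Xi\le CM^2k^{-2\varepsilon}, \tag{3.7}$$

where $\Xi$ is a function of the precisions alone.

By (3.3), $Q_b$ is a mixture of the laws $P_{m'}(\cdot\mid b)$. The mixing measure is the conditional law of $m'$ given $b$ in the representation $Q=\mathbb E P_{m'}$. Draw $b$ from $Q_h$, and then draw $m'$ from this mixing measure. Denote the resulting expectation by $\tilde{\mathbb E}$. By (3.5), the new law of $m'$ has relative entropy at most $CM^2$ with respect to its original law.

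Under the original law, (2.4) and a union bound give $\mathbb E\exp(c\|m'\|_*^2/M)\le C$. The entropy inequality therefore gives $\tilde{\mathbb E}\|m'\|_*^2\le CM^3$. Also $\|m\|_*\le M$. By convexity, Pinsker's inequality, (3.4), (3.7) and Cauchy–Schwarz, the integral in (b) is at most

$$\big(\tilde{\mathbb E}\|m-m'\|_*^2\big)^{1/2}(\mathbb E\,\Xi)^{1/2}\le CM^3k^{-\varepsilon}.\qquad\square$$

3.3. *Loss of memory.* Let $T^g\mu$ denote the law obtained from a law $\mu$ on sequences by deleting the first $g$ records.

LEMMA 3.3. *There is a stationary law $\bar Q$ such that, for all $h$ and $g\ge1$,*

$$\|T^gQ_h-\bar Q\|\le CM(h)^3g^{-\delta}.$$

PROOF. Let $h,h'$ have sizes at most $M$. We may assume that $g$ is large. Put $k=\lfloor\sqrt g\rfloor$ and $j=\lceil\log^2k\rceil$, so that $2jk\le g$. Extend the two histories by $2j$ blocks of length $k$, coupling the next two blocks maximally at each stage. Call a stage a *match* if the two blocks agree.

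Suppose both sizes are at most $k^\varepsilon$ at the start of a stage. By Lemma 3.1, with probability at least $1/2$ both values of $W$ are below a fixed constant at its end. By Lemma 3.2(a), the next stage is then a match with probability bounded below. Using (2.5) to control the sizes, the probability of no match is at most

$$(1-c)^j+CjMk^{-\varepsilon}.$$

After the first match, with common block $b$, compare both conditional laws of the remaining records with $Q_b$. By Lemma 3.2(b) and (2.5), the mean error, summed over all stages, is at most $CjM^3k^{-\varepsilon}$. Hence

$$\|T^gQ_h-T^gQ_{h'}\|\le CM^3g^{-\delta}. \tag{3.8}$$

Take $h'$ empty and average over the history $h$ at time $s$. This gives $\|T^{s+g}Q-T^gQ\|\le Cg^{-\delta}$, uniformly in $s$. Thus $T^gQ$ converges in total variation, at this rate, to a stationary law $\bar Q$. Combining this with (3.8) proves the lemma. □

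3.4. *The covariance.* Let $v$ be the mean step under $\bar Q$. Fix a unit vector $e$, and let $\sigma_n^2$ be the variance of $e\cdot X_n$ under $\bar Q$. We shall use the elementary inequality

$$|\mu(F)-\mu'(F)|\le\|\mu-\mu'\|^{1/2}\big(\mu(F^2)+\mu'(F^2)\big)^{1/2}. \tag{3.9}$$

Fix $\kappa\in(0,1/4]$. Given $n,n'\ge1$, put

$$g=\lceil(n+n')^\kappa\rceil,\qquad U=e\cdot\xi_{s,n},\qquad U'=e\cdot\xi_{s+n+g,n'}.$$

By Lemma 3.3 and (2.5), the law under $\mathbb P_{s+n}$ of the records from time $s+n+g$ on is within $Cg^{-\delta}$ of $\bar Q$, outside an event of probability $C_\kappa(n+n')^{-2}$. Since the steps are bounded, (3.9) gives

$$|\mathbb E\,UU'|\le Cg^{-\delta}(\mathbb EU^2)^{1/2}(\mathbb EU'^2+\sigma_{n'}^2)^{1/2}+C_\kappa.$$

Let $s\to\infty$, and note that $U+U'$ differs from $e\cdot\xi_{s,n+n'}$ by at most $Cg$. We obtain

$$\Big|\sigma_{n+n'}-\sqrt{\sigma_n^2+\sigma_{n'}^2}\Big|\le Cg^{-\delta}\sqrt{\sigma_n^2+\sigma_{n'}^2}+C_\kappa g. \tag{3.10}$$

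Take $\kappa=1/4$. Iterating (3.10) with $n=n'$ gives $\sigma_n\le C\sqrt n$ for powers of two. Binary expansion and the triangle inequality extend this to all $n$. Then (3.10) yields

$$|\sigma_{n+n'}^2-\sigma_n^2-\sigma_{n'}^2|\le C(n+n')^{1-\delta}.$$

Telescoping along powers of two, and using binary expansion again, shows that $\sigma_n^2/n$ converges with error $O(n^{-\delta})$. By polarization there is a matrix $\Sigma\ge0$ such that

$$\sigma_n^2=n\,e^{\mathsf T}\Sigma e+O(n^{1-\delta}). \tag{3.11}$$

LEMMA 3.4. *The matrix $\Sigma$ is positive definite.*

PROOF. Constants in this proof may depend on $e$. Choose $z,z'\in\Lambda$ with $a=e\cdot(z-z')\ne0$. Let $k$ be large and $j=\lfloor k^{\varepsilon/2}\rfloor$. Consider consecutive blocks $b_0,\dots,b_{2j}$ of length $k$ under $T^sQ$.

By Lemma 3.2(b) and (2.5), their joint law is within $Cjk^{-\varepsilon}=o(1)$ of that of a Markov chain, uniformly in $s$. The chain has the same initial law, and its transition from $b$ is the law of the first block under $Q_b$.

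Consider a triple $(b_{2i},b_{2i+1},b_{2i+2})$, and erase the last step of its middle block. Let $\rho^z$ be the subprobability law of the remaining data on the event that the erased step is $z$. Just before this step is chosen, both $z$ and $z'$ have conditional probability at least $\gamma/2$. Hence, by Lemma 3.1, the values of $W$ for both resulting histories have bounded means. Lemma 3.2(a) now shows that $\rho^z\wedge\rho^{z'}$ has mass at least $c$. For large $k$, the same holds for the Markov chain.

In the chain, the odd blocks are independent given the even ones. Let $\varrho_i\in[0,1/2]$ be the mass of the above overlap conditioned on the even blocks, so that $\mathbb E\varrho_i\ge c$. For small $\vartheta$, the conditional characteristic function at $\vartheta e$ of the displacement in $b_{2i+1}$ has modulus at most

$$1-2\varrho_i+2\varrho_i|\cos(\vartheta a/2)|\le\exp(-c\varrho_i\vartheta^2).$$

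For $\vartheta=j^{-1/2}$, the characteristic function of the total displacement therefore has modulus at most

$$\mathbb E\exp\Big(-\frac cj\sum_{i<j}\varrho_i\Big)\le1-c.$$

This bound passes to the true blocks and, as $s\to\infty$, to $\bar Q$. There the modulus is at least $1-\vartheta^2\sigma_n^2/2$, with $n=(2j+1)k\le k^2$. Thus $\sigma_n\ge c\sqrt j\ge cn^{\varepsilon/8}$ for arbitrarily large $n$.

Start from such an $n$ and iterate (3.10) along $n,2n,4n,\dots$, with $\kappa=\varepsilon/16$. The errors are geometrically summable, and for large $n$ we get

$$(e^{\mathsf T}\Sigma e)^{1/2}\ge n^{-1/2}\big(\tfrac12\sigma_n-Cn^{\varepsilon/16}\big)>0.\qquad\square$$

3.5. *Conditional moments.* We prove (2.6), for which we may assume that $n$ is large. Apply Lemma 3.3 with $g=\lceil\sqrt n\rceil$, together with (3.11) and Chebyshev's inequality. There are constants $\theta>0$ and $C_1$ such that, for $s\le t\le s+n$,

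$$\mathbb P_t\big(|\xi_{t,s+n-t}|>C_1\sqrt n\big)\le\tfrac14\quad\text{whenever }M_t\le n^\theta. \tag{3.12}$$

If $M_s>n^{\theta/2}$, then (2.6) follows from the boundedness of the steps. Otherwise, by (2.5), the size exceeds $n^\theta$ somewhere in $[s,s+n]$ with $\mathbb P_s$-probability at most $Cn^{-2}$.

Let $\tau_0=s$, and let $\tau_{i+1}$ be the first time $t>\tau_i$ with $|\xi_{\tau_i,t-\tau_i}|>2C_1\sqrt n$. Let $E_i$ be the event that $\tau_i\le s+n$ and that the size stays at most $n^\theta$ on $[s,\tau_i]$. Applying (3.12) at $\tau_i$ and at $\tau_{i+1}$ gives

$$\tfrac34\,\mathbb P_s(E_{i+1})\le\tfrac14\,\mathbb P_s(E_i).$$

Hence $\mathbb P_s(E_i)\le3^{-i}$, and (2.6) follows. Taking expectations and letting $s\to\infty$, we also get the bound $Cn^2$ under $\bar Q$.

For (2.7), discard the first $\lceil n^{1/4}\rceil$ steps and apply (3.9) to the first and second moments of the remaining increment. Lemma 3.3 bounds the total variation distance, (2.6) bounds the other factor, and (3.11) identifies the covariance. Proposition 2.3 is proved. □

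## 4. Proofs: two walks.

We now assume (A2) as well and prove Proposition 2.4.

4.1. *Decorrelation at a distance.* Conditioning on the history could create correlations between the regions around the two walks. We first show that these are small.

LEMMA 4.1. *Suppose $|X_s-X_s'|\ge R\ge1$. Let $p$ and $p'$ be space–time points that the first and the second walk, respectively, can reach within $R/(8\ell)$ steps after time $s$. Then*

$$|\Gamma(p,p')-K_s(p,p')|\le CM_s^2R^{-\delta}.$$

PROOF. We may assume that $R$ is large. The term $\Gamma(p,p')$ is bounded by (A2).

Put $k=\lceil R^{\beta/2}\rceil$. Consider $p$, $p'$ and the locations of the readings of age at most $4k$. Any two of these points that belong to different walks are at spatial distance at least $R/2$.

Let $\chi_i=\min(1,(2-a_i/k)_+)$ for readings of the second walk, and $\chi_i=0$ for those of the first. Write $u=u(p)$ and $u'=u(p')$. From (A1), (A2) and (2.3),

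$$|u|^2+|u'|^2\le CM_s,\qquad |\chi u|^2+|(1-\chi)u'|^2\le CM_s\big(k^{1+\varepsilon}R^{-2\beta}+k^{-1}\big),$$

$$|[B,\chi]|^2\le CM_s^2\big(k^{2+2\varepsilon}R^{-2\beta}+k^{2+2\varepsilon-2\alpha}\big).$$

In the last bound, the first term accounts for pairs of readings of different walks with both ages at most $4k$. Every other contributing pair has one age at most $2k$, and these pairs sum to at most

$$CM_s^2\,k\sum_{r\ge1}(k+r)^{2\varepsilon}r^{-2\alpha}\min(1,r/k)^2.$$

Since $[A,\chi]=-A[B,\chi]A$, we have

$$K_s(p,p')=u^{\mathsf T}A(1-\chi)u'+(\chi u)^{\mathsf T}Au'-u^{\mathsf T}A[B,\chi]Au'.$$

Each term is at most $CM_s^2R^{-\delta}$, because $2+2\varepsilon<3$ and $2+2\varepsilon-2\alpha=-6\varepsilon$. □

PROOF OF (2.8). For bounded $R$ the claim follows from (2.6), so let $R$ be large.

Suppose $|X_t-X_t'|\ge R/2$, and let $l\le R/(16\ell)$. Given $\phi$, the walks are independent. Hence the covariance of $\xi_{t,l}$ and $\xi'_{t,l}$ under $\mathbb P_t$ equals the covariance of their quenched means. Each quenched mean depends on at most $Cl^{d+1}$ values of $\phi$, with partial derivatives bounded by $Cl$.

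For a Gaussian vector with covariance matrix $(g_{ij})$, Gaussian interpolation gives

$$|\operatorname{Cov}(F,F')|\le\sum_{i,j}|g_{ij}|\,\|\partial_iF\|_\infty\|\partial_jF'\|_\infty.$$

By Lemma 4.1, the covariance in question is at most $CM_t^2l^{2d+4}R^{-\delta}$. Let $l_0$ be the integer part of a sufficiently small fixed power of $R$. Using (2.7) for the product of the means, we get

$$|\mathbb E_t\xi_{t,l}\xi_{t,l}'^{\mathsf T}|\le CM_t^C\,lR^{-\delta}\qquad(l_0\le l\le2l_0). \tag{4.1}$$

Bisect $[s,s+n]$ repeatedly into nearly equal parts until the lengths lie in $[l_0,2l_0]$. Expand $\xi_{s,n}\xi_{s,n}'^{\mathsf T}$ accordingly. Each bisection of an interval of length $l$ produces two products of an earlier and a later increment. Condition at the dividing time and use (2.5)–(2.7). The $\mathbb E_s$-expectation of each product is at most $CM_s^Cl^{1-\delta}$. All these terms together contribute at most $CM_s^Cnl_0^{-\delta}$.

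There remain the products over the final intervals. Those that start with the walks at distance at least $R/2$ are bounded by (4.1). In any other final interval, the distance stays below $R$ throughout, so there are at most $\mathcal N_{s,n}(R)/l_0$ such intervals. By (2.5), (2.6) and Cauchy–Schwarz, they contribute at most $CM_s^Cn(\mathbb E_s\mathcal N_{s,n}(R)/n)^{1/2}$. □

4.2. *Close encounters.* Let $Z_t$ be the first coordinate of $X_t-X_t'$.

LEMMA 4.2. *There are $\eta>0$ and integers $L\ge2$, $t_0$ with the following property. Suppose $t\ge t_0$, $M_s\le t^\eta$ and $|Z_s|\ge\sqrt t$. Then, with $\mathbb P_s$-probability at least $L^{-3/4}$,*

$$\min_{s\le r\le s+Lt}|Z_r|\ge\sqrt t/4,\qquad |Z_{s+Lt}|\ge\sqrt{Lt},\qquad M_{s+Lt}\le(Lt)^\eta.$$

PROOF. By symmetry, assume $Z_s\ge\sqrt t$. Divide $[s,s+Lt]$ into $N=\lfloor t^\kappa\rfloor$ nearly equal intervals $[s_i,s_{i+1}]$, and put $\zeta_i=(Z_{s_{i+1}}-Z_{s_i})/\sqrt t$. By (2.6), the conditional probability that $Z$ moves by more than $\sqrt t/4$ during the $i$th interval is at most $C_LM_{s_i}^CN^{-2}$.

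Apply (2.6), (2.7), and (2.8) with $R=\sqrt t/4$. If $\kappa>0$ is small enough, then on $\{Z_{s_i}\ge\sqrt t/2\}$,

$$|\mathbb E_{s_i}\zeta_i|+\big|\mathbb E_{s_i}\zeta_i^2-2L\Sigma_{11}/N\big|+\mathbb E_{s_i}\zeta_i^4\le C_LM_{s_i}^CN^{-2}. \tag{4.2}$$

Neither $\kappa$ nor the exponent $C$ depends on $L$. By (2.5), the sum over $i$ of the right side has mean at most $C_Lt^{C\eta}/N$. Choose $\eta$, independently of $L$, so that this tends to zero as $t\to\infty$. We can arrange at the same time that, with probability tending to one, $Z$ moves by at most $\sqrt t/4$ in every interval.

From the first $i$ with $Z_{s_i}<\sqrt t/2$ on, replace the $\zeta_i$ by independent centered Gaussian variables of variance $2L\Sigma_{11}/N$. For the modified array, the left sides of (4.2) have a sum that tends to zero in mean. These conditions imply, by the martingale functional central limit theorem [9], that its partial sums converge to Brownian motion on $[0,1]$ with variance $2L\Sigma_{11}$. This applies to any sequence of admissible histories, so the convergence is uniform over them.

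By reflection, this Brownian motion stays above $-1/2$ and ends above $\sqrt L$ with probability at least $cL^{-1/2}$, where $c$ does not depend on $L$. When the partial sums do the same, no replacement has occurred. So the first two assertions hold with probability at least $cL^{-1/2}-o(1)$.

By (2.5), the third fails with probability at most $C_qL^{-\eta q}$. Take $q\ge1/\eta$, then $L$ large, and finally $t_0$ large. □

PROOF OF (2.9). Let $n$ be large. Call a time $s$ *good* if $M_s\le(\log n)^{\eta/2}$. By (2.5), the expected number of times before $n$ that are not good is at most $C_qn(\log n)^{-q}$ for every $q$.

Let $s$ be good, and put $t_1=\lceil\log n\rceil$ and $r=\lceil\sqrt{t_1}\rceil$. By (A0), we can prescribe the next $r$ steps of both walks so that $|Z|$ increases by at least one each time. Under the prescribed dynamics, Lemma 3.1 gives $M_{s+r}\le t_1^\eta$ with probability at least $1/2$. Since $\tilde\pi_z\ge\gamma/2$, the true walks take these steps and satisfy this bound with probability at least $\frac12(\gamma/2)^{2r}=n^{-o(1)}$.

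Now apply Lemma 4.2 successively with $t=t_1,Lt_1,L^2t_1,\dots$, a total of $\lceil\log_Ln\rceil$ times. All stages succeed with probability at least $(Ln)^{-3/4}$, and together they last at least $n$ steps. The stages with $t<16n^{1/10}$ last at most $Cn^{1/10}$ steps in total. Hence, at every good time $s$,

$$\mathbb P_s\big(|Z_t|\ge n^{1/20}\text{ for all }t\in[s+n^{1/9},s+n]\big)\ge n^{-4/5}. \tag{4.3}$$

Let $\tau_1$ be the first good time with $|Z|<n^{1/20}$, and let $\tau_{i+1}$ be the first such time not before $\tau_i+n^{1/9}$. By (4.3), the number of $i$ with $\tau_i<n$ has mean at most $n^{4/5}$. The expected number of good times before $n$ with $|Z|<n^{1/20}$ is therefore at most $Cn^{4/5+1/9}$. Since $4/5+1/9<1$, this proves (2.9). □

## 5. Proofs: the environments.

We prove Theorem 2. Put $\mu(k)=\sum_{j=1}^d(2-2\cos k_j)$. All integrals in $k$ are over $[-\pi,\pi]^d$.

5.1. *The crystal.* Let $\omega=\sqrt{1+\mu}$. Solving the equation of motion by Fourier transform shows that the covariances of $w$ and $\dot w$ are linear combinations of the integrals $\mathcal I_j(\pm t,x)$, where

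$$\mathcal I_j(t,x)=\int\omega(k)^{-j}e^{i(k\cdot x+t\omega(k))}\,dk,\qquad j=0,1,2.$$

The Fourier coefficients of $\omega^{-j}$ are summable. So for (A1) it suffices to bound $\sup_x|\mathcal I_0(t,x)|$ for $t\ge2$. Cuenin and Ikromov [6] proved that this supremum is $O(t^{-7/6})$ for $d=3$ and $O(t^{-3/2}\log t)$ for $d=4$.

For $d\ge5$, take $\chi\in C_c^\infty((0,\infty))$ equal to $1$ on $[1,1+4d]$, and write

$$\chi(y)e^{it\sqrt y}=\int_{\mathbb R}g_t(s)e^{isy}\,ds.$$

By Plancherel's theorem, $\|g_t\|_2\le C$. Outside an interval $[ct,Ct]$, integration by parts gives $|g_t(s)|\le C_q(t+|s|)^{-q}$ for every $q$. The integral $\int e^{i(k\cdot x+s\mu(k))}dk$ is a product of $d$ one-dimensional integrals. By van der Corput's lemma, each is $O((1+|s|)^{-1/3})$, uniformly in $x$. Therefore

$$\sup_x|\mathcal I_0(t,x)|\le Ct^{1/2-d/3}\le Ct^{-7/6}.$$

Thus (A1) holds with $\alpha=7/6$ for all $d\ge3$.

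One integration by parts gives $|\mathcal I_j(t,x)|\le C(1+|t|)/(1+|x|)$. Use this for $|t|\le|x|^{1/2}$, and (A1) otherwise. This proves (A2) with $\beta=1/2$.

5.2. *The interface.* The covariance between gradients in directions $a$ and $b$ is

$$(2\pi)^{-d}\int\frac{(e^{ik_a}-1)(e^{-ik_b}-1)}{\mu(k)}\,e^{-|t|\mu(k)}e^{ik\cdot x}\,dk.$$

The fraction is bounded, so (A1) holds with $\alpha=d/2$. The function multiplying $e^{ik\cdot x}$ has gradient $O(1/|k|)$, uniformly in $t$, and this is integrable. One integration by parts gives (A2) with $\beta=1$. □

## APPENDIX: SMOOTH RULES AS NOISY MEASUREMENTS

PROOF OF LEMMA 2.2. Take an even real function $\chi\in C_c^\infty(\mathbb R^\nu)$ equal to $1$ near the origin. Let $f$ and $f^\circ$ be the Schwartz functions with Fourier transforms

$$\chi(k)e^{|k|^2/2}\qquad\text{and}\qquad(\chi(k)-\chi(2k))e^{|k|^2/2}.$$

Write $f_j(u)=2^{j\nu}f(2^ju)$, and similarly $f^\circ_j$. For a large integer $J$, put

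$$g_{J,z}=\pi_z*f_J,\qquad g_{j,z}=\pi_z*f^\circ_j\quad(j>J).$$

Convolution with the law of $2^{-j}G$ cancels the exponential factor in the $j$th multiplier. The resulting multipliers telescope, so

$$\pi_z(u)=\sum_{j\ge J}\mathbb E\,g_{j,z}(u+2^{-j}G). \tag{A.1}$$

Since $\int f=1$, we have $\sum_zg_{J,z}=1$, and $g_{J,z}\to\pi_z$ uniformly as $J\to\infty$. All moments of $f^\circ$ vanish. Hence, for $j>J$, we have $\sum_zg_{j,z}=0$ and, by Taylor's formula, $\|g_{j,z}\|_\infty\le C_q2^{-qj}$ for every $q$.

Set $\rho_j=2|\Lambda|\max_z\|g_{j,z}\|_\infty$ for $j>J$, and $\rho_J=1-\sum_{j>J}\rho_j$. For large $J$ these numbers form a probability distribution. Let $\lambda=4^j$ with probability $\rho_j$, so that all moments of $\lambda$ are finite. Discarding indices with $\rho_j=0$, define

$$\tilde\pi_z(4^j,\cdot)=\frac1{|\Lambda|}+\frac{g_{j,z}}{\rho_j}\quad(j>J),\qquad \tilde\pi_z(4^J,\cdot)=\frac1{\rho_J}\Big(g_{J,z}-\frac{1-\rho_J}{|\Lambda|}\Big).$$

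Each of these vectors has sum $1$. For $j>J$, the entries are at least $1/(2|\Lambda|)\ge\gamma/2$. For $j=J$, they converge uniformly to $\pi_z$ as $J\to\infty$, so they exceed $\gamma/2$ when $J$ is large. The required identity is (A.1). □
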